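\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\DDbar}{${\rm D}\overline{\rm D}$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rth}{R_{\rm th}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mY}{\mathsf{Y}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Relative Momentum of \DDbar\ Pairs as a Quantitative Test of
Charm Thermalization in High Energy Nuclear Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what charm--anticharm correlations can prove about
thermalization. For arbitrary single-quark transport, flow and
hadronization, we obtain optimal upper and lower bounds on the memory that
a charmed hadron keeps of the initial quark momentum. Absence of
correlations is not a sufficient signal: flow can make the two final momenta
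exactly independent while much of this memory survives. The mean squared
relative transverse momentum $R$ of the pair does give a criterion. For
non-relativistic Langevin motion at spatially uniform temperature, in any
irrotational expanding flow with a mildly restricted gradient, we prove
that $R$ lies between its values for two Hubble flows. It follows that $R$
gives a flow-independent lower bound on the number of relaxation times, and
that the pair is close to a comoving thermal pair at the freeze-out
temperature $T_f$ if and only if $R$ is close to $4mT_f$.
\end{abstract}

\maketitle

{\it Introduction}

According to lattice QCD, hadronic matter turns into a Quark Gluon Plasma
(QGP) near $T_{\rm c}\approx156$~MeV~\cite{hotqcd}. The plasma formed at RHIC
and the LHC expands collectively, and charmed hadrons take part in this
motion~\cite{review}. How closely charm approaches kinetic equilibrium is
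much harder to establish.

Charm quarks suit this question because their starting point is calculable.
They are made in pairs by hard processes, far from equilibrium, and their
number is nearly conserved afterwards. Thermalization requires the medium to
erase the momenta with which they were
born~\cite{svetitsky,moore,challenges}.

Zhu {\it et al.}~\cite{zhu} proposed to observe this erasure in the relative
azimuth of \DDbar\ pairs. Their Langevin simulations showed that the QGP
smears the back-to-back peak, while their hadronic cascade left it nearly
intact. They concluded that its disappearance signals thermalization. Later
work found that radial flow can turn the peak to the near side~\cite{wind},
and that higher-order production alters it already in pp
collisions~\cite{wind,vogt,oriordan}. Momentum correlators~\cite{tsiledakis}
and relativistic transport on hydrodynamic
backgrounds~\cite{akamatsu,nahrgang,adare,cao} have since been studied, and
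the measurement is a goal of ALICE~3~\cite{alice3,challenges}. These
predictions rest on simulations of particular models, and recent work shows
that even the Gaussian form of the kicks is in doubt at relativistic
speeds~\cite{rsw}. We know of no inequality that converts a measured \DDbar\
correlation into a distance from equilibrium.

In this paper we derive such inequalities. Result~1 holds for any transport
model in which the two quarks propagate independently. An exact example then
shows that decorrelation does not imply thermalization. Results~2 and~3
supply a necessary and sufficient criterion for Langevin dynamics with
nonlinear, fluctuating flow and higher-order production. All results are
analytic.

{\it Results and Discussions}

We first describe the production of the pair. Let $W(k,\bar k)$ be the
normalized, exchange-symmetric distribution of the initial momenta, and
$\sigma(k)$ its one-quark marginal. It may mix flavor creation, flavor
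excitation and gluon splitting. Define $\lambda_-$ and $\lambda_+$ as the
infimum and supremum of $\av{\chi(k)\chi(\bar k)}_W$ over functions $\chi$
with zero mean and unit variance under $\sigma$. These numbers lie in
$[-1,1]$ and belong to the hard process alone. We take $\lambda_-<0$, which
holds whenever some observable is anticorrelated at production.

Let $\omega$ denote what the two quarks share: the event, with all its
fluctuations, and the production point. We make two assumptions. (a) $W$ does
not depend on $\omega$. (b) Given $\omega$, $k$ and $\bar k$, the quarks evolve
into hadrons independently and by the same probability law, which depends on
$\omega$ and on the quark's own initial momentum. This allows relativistic
kinematics, non-Gaussian kicks, memory kernels, any geometry, coalescence
with light quarks and hadronic rescattering. It neglects the mutual
interaction of the pair and any charge asymmetry of the medium.

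Take a scalar or vector observable $f$ of the charmed hadron, with value
$\bar f$ for its partner. Write
\begin{equation}
f=U(\omega)+\delta(k,\omega)+n ,
\end{equation}
where $U=\av{f|\omega}$ and $g\equiv U+\delta=\av{f|k,\omega}$. We call
\begin{equation}
F={\rm Var}\,U,\qquad M=\av{|\delta|^2},\qquad N=\av{|n|^2}
\end{equation}
the flow, memory and noise variances. The memory $M$ vanishes exactly when
the mean of $f$ at given $\omega$ is independent of $k$. It also controls the
error of treating charm as thermal from the start. By the Cauchy--Schwarz
inequality, replacing $\sigma$ by another distribution $\sigma'$ shifts
$\av f$ by at most $[M\int(\sigma'-\sigma)^2/\sigma]^{1/2}$. Experiment gives
the variance $V$ of $f$ and the pair covariance
$C=\av{f\cdot\bar f}-|\av f|^2$.

\emph{Result 1.} Under (a) and (b),
\begin{equation}
\max\Big(0,\frac{C}{\lambda_-}\Big)\le M\le
\min\Big(V,\frac{V-C}{1-\lambda_+}\Big),
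\label{range}
\end{equation}
where the last entry is omitted if $\lambda_+=1$. For $f$ equal to the
transverse momentum, every $M$ strictly inside this range is realized by a
law obeying (a) and (b) with the given $V$ and $C$.

To see this, note that $n$ and $\bar n$ are independent with zero mean at
fixed $(k,\bar k,\omega)$, and that $\delta$ has zero mean at fixed $\omega$.
Moreover $\av{\delta(k)\cdot\delta(\bar k)}=\lambda M$ for some
$\lambda\in[\lambda_-,\lambda_+]$. Therefore
\begin{equation}
V=F+M+N,\qquad C=F+\lambda M ,
\label{anova}
\end{equation}
and $F,N\ge0$ gives Eq.~(\ref{range}). Conversely, for $M$ strictly inside
the range, the interval $[1-(V-C)/M,\,C/M]$ contains a value
$\lambda=\av{\chi\bar\chi}_W$ for some admissible $\chi$. Define $F,N\ge0$ by
Eq.~(\ref{anova}). Take one component of $f$ to be
$\sqrt F\,\zeta(\omega)+\sqrt M\,\chi(k)+\sqrt N\,\xi$ and the other to be
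zero, with $\zeta,\xi,\bar\xi$ independent standard normal variables. This
law has the required $V$, $C$ and $M$.

The lower bound can refute a complete loss of memory, and it is informative
even when the raw correlation is on the near side. One negative eigenvalue of
the binned pair covariance matrix suffices, with $f$ its eigenvector and with
any acceptance cuts. Positivity of such matrices under independent emission
is known for light hadrons~\cite{gardim}; Eq.~(\ref{range}) turns its
violation into an amount of memory. For scalar $|f|\le1$, Pinsker's
inequality $(\int|P_1-P_2|)^2\le2\int P_1\ln(P_1/P_2)$~\cite{cover} gives
\begin{equation}
I\ge \frac M2\ge\frac{C}{2\lambda_-},
\label{info}
\end{equation}
where $I$ is the mutual information between $k$ and the hadron at fixed
$\omega$, averaged over $\omega$.

The upper bound involves $V-C=\av{|f-\bar f|^2}/2$, from which $F$ cancels.
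From now on $f$ is the transverse momentum $p$, and $k$ is transverse as
well. We define
\begin{equation}
R=\av{|p-\bar p|^2},\qquad R_0=\av{|k-\bar k|^2}.
\end{equation}
With $A=\av{|g(k)-g(\bar k)|^2}$, Eq.~(\ref{anova}) becomes
\begin{equation}
R=A+2N,\qquad A\ge2(1-\lambda_+)M .
\label{split}
\end{equation}
Weak correlations at production remove the azimuthal signal, but they make
this bound stronger.

Result~1 treats the noise as unknown. A sharper test must use the temperature
of the medium. We therefore add a transverse flow $u$ to the Langevin
dynamics of Refs.~\cite{svetitsky,zhu},
\begin{align}
dx&=\frac pm\,d\tau,\nonumber\\
dp&=-\gamma\,[p-m\,u(x,\tau)]\,d\tau+\sqrt{2m\gamma T}\,dB .
\label{langevin}
\end{align}
Here $B$ is a planar Brownian motion, and $\tau$ runs from production at $0$
to freeze-out at $t$. The drag $\gamma(\tau)\ge0$ and the temperature
$T(\tau)$ are arbitrary bounded, piecewise continuous functions of time.
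The field $u$ is continuously differentiable in $x$ and may vary from event
to event. We write $\Gamma(\tau,s)=\int_s^\tau\gamma$, so that
$\Gamma=\Gamma(t,0)$ counts the elapsed relaxation times.

A simple case shows why the azimuthal test fails. Let $T$ be constant and
$\bar k=-k$, and let $u$ be a constant vector that changes from pair to pair.
Take $k$ and $u$ to be isotropic and Gaussian. Then
\begin{equation}
p=e^{-\Gamma}k+m(1-e^{-\Gamma})u+n,
\end{equation}
with $N=2mT(1-e^{-2\Gamma})$, and
\begin{equation}
C=m^2(1-e^{-\Gamma})^2u_{\rm rms}^2-e^{-2\Gamma}k_{\rm rms}^2 .
\end{equation}
This vanishes at $e^\Gamma=1+k_{\rm rms}/(mu_{\rm rms})$. There $p$ and
$\bar p$ are jointly Gaussian and uncorrelated, hence independent. The
azimuthal distribution is exactly flat for all transverse momentum cuts, and
the correlator of Ref.~\cite{tsiledakis} vanishes too. For $m=1.5$~GeV,
$T=0.165$~GeV, $k_{\rm rms}=1.8$~GeV and $u_{\rm rms}=0.6$, this happens at
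$\Gamma=\ln3$. Each quark then keeps one third of its initial momentum on
average, and $I=\ln(1+M/N)$ amounts to $0.86$ bit. The mechanism is the
partonic wind of Ref.~\cite{wind}. The example shows that its cancellation
against the memory can be complete.

We now treat general flows. The difficulty is that the quarks separate and
sample different fluid velocities, which are correlated with their own noise.
The reference cases are the Hubble flows $u=h(\tau)x$. For these, the response
at time $\tau$ to a kick at time $s$ obeys
\begin{equation}
\dot X_h=J_h,\qquad \dot J_h=-\gamma J_h+\gamma hX_h ,
\label{scalar}
\end{equation}
with $X_h(s,s)=0$ and $J_h(s,s)=1$. Since Eq.~(\ref{langevin}) is then
linear, $R$ equals
\begin{equation}
R[h]=J_h(t,0)^2R_0+8m\int_0^t\gamma T\,J_h(t,s)^2\,ds .
\end{equation}

Let $W$ have finite second moments and be invariant under transverse
rotations and reflections. This forces $\av{\bar k|k}=[1-w(|k|)]k$. We assume
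$w\ge0$, meaning that the partner is on average not faster along $k$ than the
quark itself. Back-to-back, uncorrelated and equal-momentum collinear
production have $w=2$, $1$ and $0$.

\emph{Result 2.} Suppose that $\mH_{ij}=\partial_ju_i$ is symmetric and has
its eigenvalues between bounded functions $h_-(\tau)$ and $h_+(\tau)$
everywhere, with
\begin{equation}
0\le h_-\le h_+,\qquad
t\,\Delta h\le\pi,
\label{cond}
\end{equation}
where $\Delta h=\sup_\tau(h_+-h_-)$. Then, for any distribution of production
points and any fluctuations of the flow,
\begin{equation}
R[h_-]\le R\le R[h_+] .
\label{compare}
\end{equation}
Both limits are attained by Hubble flows.

The restriction on $\Delta h$ is mild. A flow reaching $0.7c$ over $8$~fm and
lasting $10$~fm/$c$ has $t\,\Delta h\approx0.9$ with $h_-=0$. The derivation
has three steps. We abbreviate $J_\pm=J_{h_\pm}$ and $X_\pm=X_{h_\pm}$. By
Eq.~(\ref{scalar}), $J_\pm(\tau,s)\ge e^{-\Gamma(\tau,s)}$, and $X_\pm$
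increase with $\tau$.

\emph{Step 1: response along a trajectory.} The matrices
$\mJ=\partial p(\tau)/\partial p(s)$ and
$\mX=m\,\partial x(\tau)/\partial p(s)$ satisfy
\begin{equation}
\dot\mX=\mJ,\qquad \dot\mJ=-\gamma\mJ+\gamma\mH\mX ,
\label{matrix}
\end{equation}
with $\mX=0$ and $\mJ=1$ at $\tau=s$. Here $\mH$ is evaluated on the
trajectory, and its values at different times need not commute. We claim that
on every trajectory
\begin{equation}
\|\mJ\|\le J_+,\qquad \tr\mJ\ge2J_- .
\label{lemma}
\end{equation}
The first inequality follows by iterating
\begin{equation}
\mJ(\tau)=e^{-\Gamma(\tau,s)}
+\int_s^\tau\!dr\,\gamma e^{-\Gamma(\tau,r)}\,\mH(r)\int_s^r\!\mJ
\end{equation}
and using $\|\mH\|\le h_+$ in each term.

For the second we use a Riccati comparison~\cite{reid}. The matrix
$\mS=\mX\mJ^{-1}$ obeys
\begin{equation}
\dot\mS=1+\gamma\mS-\gamma\,\mS\mH\mS,\qquad \mS(s)=0 ,
\end{equation}
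and is therefore symmetric. The scalars $S_\pm=X_\pm/J_\pm$ obey the same
equation with $h_\pm$ in place of $\mH$. The differences $\mY_+=\mS-S_+$ and
$\mY_-=S_--\mS$ start from zero and satisfy
\begin{equation}
\dot\mY_\pm=\mathsf K_\pm\mY_\pm+\mY_\pm\mathsf K_\pm
\pm\gamma\,\mS(h_\pm-\mH)\mS ,
\end{equation}
with symmetric $\mathsf K_\pm=\gamma[1-h_\pm(\mS+S_\pm)]/2$. The source terms
are positive semidefinite, so variation of constants gives $\mY_\pm\ge0$.
Thus $S_+\le\mS\le S_-$. In particular $\mS$ cannot blow up, and $\mJ$, which
solves $\dot\mJ=\gamma(\mH\mS-1)\mJ$, stays invertible.

For $\tau>s$ the eigenvalues of $\mS^{-1}$ consequently lie between $J_-/X_-$
and $J_+/X_+$. The Wronskian $\Omega=J_+X_--J_-X_+$ starts from zero and
obeys
\begin{equation}
\dot\Omega=-\gamma\Omega+\gamma(h_+-h_-)X_+X_- .
\end{equation}
Since $X_+X_-$ increases, $\Omega\le\Delta h\,X_+X_-$. The two eigenvalues of
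$\mS^{-1}$ thus differ by at most $\Delta h$.

Now take a unit vector $e$. The vector $z=\mX e$ leaves the origin in the
direction $e$ and obeys $\dot z=\mS^{-1}z$. Its angular velocity is an
off-diagonal element of the symmetric matrix $\mS^{-1}$ in an orthonormal
frame, so it is at most $\Delta h/2$ in magnitude. By Eq.~(\ref{cond}), $z$
turns by at most $\pi/2$. Hence $e\cdot\mX e\ge0$ for all $e$, and
$\tr[(\mH-h_-)\mX]\ge0$. Treating $\gamma(\mH-h_-)\mX$ as a source in
Eq.~(\ref{matrix}) gives
\begin{equation}
\mJ(t,s)=J_-(t,s)+\int_s^t\!dr\,J_-(t,r)\,\gamma\,(\mH-h_-)\mX(r,s).
\end{equation}
Its trace proves the second inequality in Eq.~(\ref{lemma}).

\emph{Step 2: noise.} At fixed $k$ and $\omega$, the derivative of $p(t)$
with respect to the increment $dB(s)$ is $\sqrt{2m\gamma T}\,\mJ(t,s)$, which
is bounded. Gaussian integration by parts and the Gaussian Poincar\'e
inequality~\cite{nualart} then state that, for any deterministic square
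integrable $c(s)$,
\begin{align}
\Big\langle n\cdot\!\int_0^t c\,dB\Big\rangle
&=\int_0^t c\,\sqrt{2m\gamma T}\,\av{\tr\mJ}\,ds,\label{ibp}\\
\av{|n|^2}&\le\int_0^t2m\gamma T\,\av{\tr\mJ\mJ^{\rm T}}\,ds .\label{poincare}
\end{align}
Bounding a variance from both sides in this way is a standard
device~\cite{cacoullos}. Choose $c=\sqrt{2m\gamma T}\,J_-(t,s)$ and
$n_-=\int c\,dB$. Equations~(\ref{lemma}) and (\ref{ibp}) give
$\av{n\cdot n_-}\ge\av{|n_-|^2}$, so $\av{|n|^2}\ge\av{|n_-|^2}$ by
Cauchy--Schwarz. Together with Eq.~(\ref{poincare}),
\begin{equation}
4m\!\int_0^t\!\gamma TJ_-^2\,ds\le N\le4m\!\int_0^t\!\gamma TJ_+^2\,ds .
\label{noise}
\end{equation}

\emph{Step 3: memory.} In this step $J_\pm$ means $J_\pm(t,0)$. At fixed
$\omega$ we have $\partial g/\partial k=\av{\mJ(t,0)}$. Therefore
$|g(k)-g(\bar k)|\le J_+|k-\bar k|$ and $\nabla_k\cdot g\ge2J_-$. By the
divergence theorem, the average of $k\cdot g$ over the circle $|k|=K$ is
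\begin{equation}
\frac1{2\pi}\int_{|k|\le K}\nabla_k\cdot g\;d^2k\ \ge\ J_-K^2 .
\end{equation}
Exchange symmetry, isotropy and $w\ge0$ now give
\begin{align}
\av{[g(k)-g(\bar k)]\cdot(k-\bar k)}&=2\av{w\,k\cdot g}\nonumber\\
&\ge2J_-\av{w|k|^2}=J_-R_0 .
\end{align}
Applying Cauchy--Schwarz to the left side, we obtain
\begin{equation}
J_-^2R_0\le A\le J_+^2R_0 .
\label{memory}
\end{equation}
Inserting Eqs.~(\ref{noise}) and (\ref{memory}) in Eq.~(\ref{split}) proves
Eq.~(\ref{compare}).

For a drag law such as $\gamma=aT^2$~\cite{zhu}, Eq.~(\ref{compare})
constrains $a$ using only bounds on the flow gradient. The flow pattern and
the production geometry are not needed. It also leads to the criterion we are
after.

Let $T(\tau)\ge T_f$ and set $\Rth=4mT_f$. By a comoving thermal pair we mean
momenta $P+G$ and $P+\bar G$. Here $G$ and $\bar G$ are Maxwellian at
temperature $T_f$, and are independent of each other and of
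$(P,\omega,k,\bar k)$. The common drift $P$ is arbitrary. Define the distance
$d$ from thermalization by
\begin{equation}
d^2=\inf\,\av{|p-P-G|^2+|\bar p-P-\bar G|^2},
\end{equation}
where the infimum runs over all such pairs realized jointly with
$(p,\bar p)$.

\emph{Result 3.} Assume the conditions of Result~2 and $R_0\ge4\Rth$. Then
$R>\Rth$, and
\begin{gather}
\Gamma\ge\frac12\ln\frac{R_0-\Rth}{R-\Rth},\label{gamma}\\
\tfrac12\big(\sqrt R-\sqrt{\Rth}\big)^2\le d^2\le R-\Rth ,\label{dist}\\
2(1-\lambda_+)\,M\le\frac{R_0}{R_0-\Rth}\,(R-\Rth).\label{mem}
\end{gather}

Equation~(\ref{dist}) says that $d$ is small if and only if $R$ is close to
$\Rth$. For $\lambda_+<1$, Eq.~(\ref{mem}) shows that the memory then
vanishes as well. For charm, the condition on $R_0$ means
$R_0\gtrsim4$~GeV$^2$. Equation~(\ref{gamma}) cannot be improved, since it
is an equality for uniform flow at $T=T_f$. In the decorrelated example
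above, $R_0=12.96$, $R=2.32$ and $\Rth=0.99$~GeV$^2$. The bound returns
exactly $\Gamma=\ln3$, and $R>2\Rth$ exposes the incomplete thermalization
that the flat correlation hides.

To derive Result~3, use $J_-\ge e^{-\Gamma(t,s)}$ and $T\ge T_f$ in
Eqs.~(\ref{noise}) and (\ref{memory}):
\begin{equation}
A\ge e^{-2\Gamma}R_0,\qquad 2N\ge\Rth(1-e^{-2\Gamma}).
\label{floor}
\end{equation}
Their sum is $R-\Rth\ge e^{-2\Gamma}(R_0-\Rth)>0$, which is
Eq.~(\ref{gamma}). Also $A=R-2N\le R-\Rth+\Rth e^{-2\Gamma}$. With
Eqs.~(\ref{split}) and (\ref{gamma}) this gives Eq.~(\ref{mem}).

The left side of Eq.~(\ref{dist}) is the triangle inequality for $p-\bar p$
and $G-\bar G$, since $\av{|G-\bar G|^2}=\Rth$. For the right side, choose
$P=[g(k)+g(\bar k)]/2$ and
\begin{equation}
G=\sqrt{mT_f}\,\Big[\int_0^t\!\sqrt{2\gamma}\,e^{-\Gamma(t,s)}dB
+e^{-\Gamma}Z\Big],
\end{equation}
where $Z$ is an independent standard normal vector. Construct $\bar G$ in the
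same way from the noise of the antiquark. These variables are exactly
Maxwellian and have the required independence. Equations~(\ref{lemma}) and
(\ref{ibp}) give $2\av{n\cdot G}\ge\Rth(1-e^{-2\Gamma})$. Further,
$p-P-G=[g(k)-g(\bar k)]/2+(n-G)$, and the last term has zero mean at fixed
$(\omega,k,\bar k)$. Hence
\begin{align}
d^2&\le \tfrac12A+2N+\Rth-4\av{n\cdot G}\nonumber\\
&\le R-\Rth-\tfrac12A+2\Rth e^{-2\Gamma}\nonumber\\
&\le R-\Rth-\tfrac12e^{-2\Gamma}(R_0-4\Rth),
\end{align}
which completes the derivation.

Three observations extend these bounds beyond Eq.~(\ref{langevin}). First,
the model may be trusted only for a fraction $\varphi$ of the pairs, such as
those born with moderate momenta deep in the fireball. The other pairs
contribute non-negatively to $R$. If this class satisfies our conditions on
$W$, then Eq.~(\ref{gamma}) and the upper bounds in Eqs.~(\ref{dist}) and
(\ref{mem}) hold for it, with its own $R_0$ and $\lambda_+$ and with $R$
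replaced by $R/\varphi$.

Second, an additional force $\delta F$ of any origin changes $\sqrt R$ by at
most
\begin{equation}
2\int_0^tJ_+(t,s)\,\av{|\delta F(s)|^2}^{1/2}\,ds .
\label{robust}
\end{equation}
To see this, hold the history $\delta F(s)$ fixed and add $\epsilon\,\delta F$
to Eq.~(\ref{langevin}). Then $\partial p/\partial\epsilon=\int\mJ\,\delta F$
with $\|\mJ\|\le J_+$. Integration over $0\le\epsilon\le1$ and the triangle
inequality give Eq.~(\ref{robust}).

Third, without transverse flow Eq.~(\ref{gamma}) needs neither slow quarks nor
Gaussian kicks. Suppose that the mean transverse force is $-\gamma p$, as for
holographic drag~\cite{ads}, and that the variance of the kicks grows at a
rate of at least $2m\gamma T_f$ per component. Then
$\dot R\ge-2\gamma(R-\Rth)$, which integrates to Eq.~(\ref{gamma}).

It remains to ask whether the hadronic stage can imitate these signals.
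Reference~\cite{zhu} examined this numerically for two cross sections.
Result~1 already includes hadronic rescattering. Moreover, later processing
cannot increase mutual information~\cite{cover}. Equation~(\ref{info})
therefore also bounds the information carried by the position and momentum of
the quark at hadronization, for every hadronic cross section.

In Result~3, a Langevin hadronic stage adds a term $\Gamma_{\rm had}$ to
$\Gamma$. Subtracting it from the right side of Eq.~(\ref{gamma}) leaves a
lower bound on the number of \emph{partonic} relaxation times. For D-meson
relaxation times of $10$~fm/$c$ or more~\cite{he}, a stage lasting
$5$~fm/$c$ has $\Gamma_{\rm had}\le0.5$. A change of mass at fixed velocity
only rescales $T/m$, and any further impulse at hadronization is covered by
Eq.~(\ref{robust}).

Relative momenta have been used before to reduce the effect of flow on
light-hadron balance functions~\cite{bass,pratt}, and the near-side
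correlation of particles pushed from a common point is
well known~\cite{voloshin}. For light charges, however, the time of
production and the initial momenta are uncertain. For charm, $R_0$ is fixed by
the hard process. This is what allows the width of the balance function to
count relaxation times.

{\it Conclusions and Outlook}

A vanishing \DDbar\ correlation does not establish thermalization, because
flow and memory can cancel. Equation~(\ref{range}) gives the exact range of
memory allowed by the measured variance and covariance, for any single-quark
transport model. For Langevin dynamics in an expanding flow, the relative
momentum provides the missing test. Its excess over $4mT_f$ bounds the
distance from a thermal pair on both sides, and bounds the number of
relaxation times from below.

The true pairs can be isolated by subtracting like-sign from unlike-sign
combinations~\cite{bass}. This removes event-wide flow correlations as well
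as combinatorial background, provided that different pairs evolve
independently in a given event. Charmonium formation requires a
correction~\cite{oriordan}. The lower bound in Result~1 tolerates any cuts.
Measuring $R$ requires efficiency-corrected coverage down to zero transverse
momentum over a wide rapidity range, as foreseen for ALICE~3~\cite{alice3}.
The inputs $R_0$ and $\lambda_\pm$ refer to quarks, and must come from
production calculations constrained by pp and p--Pb data.

The results have definite limits. They concern charm, and do not by
themselves establish thermalization of the light partons. Equation~(\ref{dist})
certifies a thermal distribution in a common frame, but does not identify
that frame with the fluid. Result~1 is fully relativistic. Results~2 and~3
assume slow quarks, a spatially uniform temperature, freeze-out at a fixed
time and irrotational expansion. We have not proved them for general
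relativistic hydrodynamics, where only the three extensions above are
available. Existing transport codes can compute $R$ directly, and so
quantify the corrections.

\end{document}
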